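\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}

\begin{document}
\title{Guessing Individual Sequences with Finite--State Machines:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Merhav showed that when an individual sequence is guessed by a finite--state
machine fed with random bits, the best exponent of the $\zeta$--th moment of
the number of guesses is $\zeta$ times the finite--state compressibility of
the sequence, and that a periodically restarted LZ78 decoder attains it. We
give a short, self--contained proof of this theorem, including its
finite--length converse and direct parts. The proof rests on two
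observations: a machine can only gain by being restarted in its best state
before every phrase, and the $j$--th cheapest of a list of distinct phrases
costs about $\log j$ bits or more. It uses no entropies, no method of types
and no earlier theorem on Lempel--Ziv compression. The error terms improve,
and the argument carries over to guessing with side information.
\end{abstract}

\section{Introduction}

Suppose that a secret string has to be found by submitting candidates, one at
a time, to an oracle that reports only whether the candidate is correct. The
cost of the search is measured by a moment of the number of candidates. For a
random secret, the problem goes back to Massey \cite{Massey} and to Arikan
\cite{Arikan}, who expressed the growth rate of the moments through the
R\'enyi entropy.

Password attacks led to a randomized version, in which the guesses are drawn
independently from one distribution. Salamatian {\it et al.}\ \cite{SHBCM}
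showed that for memoryless sources this costs nothing in the exponent. Merhav
and Cohen \cite{MC} found a single distribution, built from the LZ78 code
\cite{ZL}, that serves all finite--state sources. Merhav \cite{M} then took
the secret to be an individual sequence $\bx$ and the guesser to be a
finite--state machine. He proved that the best guessing exponent is
\begin{equation}\label{main}
\gamma(\bx)=\zeta\cdot\rho(\bx),
\end{equation}
where $\zeta$ is the order of the moment and $\rho(\bx)$ is the finite--state
compressibility, and that the LZ78 decoder attains it universally.

The converse in \cite{M} sums over hidden state sequences, estimates the size
of a class of block permutations, and passes through an empirical entropy in
order to reach the compressibility. Both parts of the theorem then invoke the
compression bounds of \cite{LZ,ZL}, and the direct part also invokes
\cite{MC}. In this paper, all of that is replaced by two short steps. First,
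we bound the probability of a string by the product of the probabilities of
its pieces, each taken from the best initial state. A Shannon code for these
numbers turns the guesser into an encoder at once. Second, we sort the
distinct phrases of a string by their cost. This one--line argument (Lemma
\ref{sort}) bounds the number of phrases, the probability that a guesser can
assign, and the output length of an encoder. The only outside facts needed
for (\ref{main}) are Kraft's inequality, its converse, and $c!\ge(c/e)^c$.

The ingredients have precedents. Optimizing over the initial state appears in
\cite[Lemma 2]{ZL} for encoders. For probabilistic automata, it is the
superadditive finite--state a priori complexity of Kozachinskiy and Shen
\cite{KS} (see also \cite{Shen}), which is the closest earlier technique.
Those works use it to compare finite--state dimensions with block entropies,
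a passage that is not needed here. Bounding the rank of an item by the
reciprocal of its probability is a standard device, found in Wyner
\cite{Wyner} and in the guessing literature. Identifying a phrase by an
encoder's output and end states comes from \cite[Theorem 1]{ZL}; see
\cite{SX} for a modern exposition and \cite{M26} for a spectral approach to
such encoders. Phrase--count bounds on the probabilities of finite--state
sources are due to Plotnik, Weinberger and Ziv \cite{PWZ}. The guessing
scheme is that of \cite{MC,M}. Our contribution is the direct route from
these elementary ideas to the whole theorem.

Section \ref{ps} describes the model and reduces guessing moments to
probabilities. Section \ref{conv} proves the converse theorem. Section
\ref{dir} proves the direct theorem and (\ref{main}). Section \ref{si} treats
side information.

\section{Problem Setting}\label{ps}

Let $\calX$ be an alphabet of size $\alpha\ge2$, fix $\zeta>0$, and let
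$x^n=(x_1,\ldots,x_n)$ denote a prefix of $\bx$. The length of a string $w$
is $|w|$. All logarithms, including those in the definitions of the
exponents, are to the base 2.

A {\it finite--state guessing machine} (FSGM) $Q$ has a finite state set
$\calZ$ and a fixed initial state. In state $z$, it reads a string $v$ of
$\Delta(z)\ge0$ fresh fair bits, emits a letter $f(z,v)\in\calX$, and moves
to the state $g(z,v)$. Its first $n$ letters form a guess. The machine is
rerun with independent bits until the guess equals $x^n$, and $G_Q(x^n)$
denotes the number of runs. Following \cite{M}, define
\[
\gamma_s(x^n)=\inf_Q\frac{\log\bE\{[G_Q(x^n)]^\zeta\}}{n},\qquad
\gamma_s(\bx)=\limsup_{n\to\infty}\gamma_s(x^n),\qquad
\gamma(\bx)=\lim_{s\to\infty}\gamma_s(\bx),
\]
where the infimum is over machines with at most $s$ states.

For any scheme with independent, identically distributed guesses, we write
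$P(x^n)$ for the probability that one guess equals $x^n$, and $G(x^n)$ for
the number of guesses. Put $C_\zeta=\log[e\Gamma(1+\zeta)]$.

\begin{lemma}\label{mom}
If $P(x^n)>0$, then
\[
-\zeta\log P(x^n)-\log(1+\zeta)\ \le\ \log\bE\{[G(x^n)]^\zeta\}\ \le\
-\zeta\log P(x^n)+C_\zeta .
\]
\end{lemma}

\noindent{\it Proof.} Write $p=P(x^n)$ and $G=G(x^n)$. For $t>0$, the tail
$\Pr\{pG>t\}=(1-p)^{\lfloor t/p\rfloor}$ lies between $\max\{1-t,0\}$ and
$e^{1-t}$. Integration against $\zeta t^{\zeta-1}dt$ gives
$1/(1+\zeta)\le\bE\{(pG)^\zeta\}\le e\Gamma(1+\zeta)$. \hfill$\Box$

\section{Converse Theorem}\label{conv}

\subsection{Preliminaries}

A {\it finite--state encoder} \cite{ZL} reads one letter at a time. As a
function of that letter and of its state, it emits a binary string, possibly
empty, and chooses its next state. It is {\it information lossless} (IL) if
two different nonempty inputs, read from the same state, never yield both the
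same concatenated output and the same final state. Let $n\rho_K(x^n)$ be the
least number of bits emitted on $x^n$ by an IL encoder with at most $K$
states, and set
\[
\rho_K(\bx)=\limsup_{n\to\infty}\rho_K(x^n),\qquad
\rho(\bx)=\lim_{K\to\infty}\rho_K(\bx).
\]
Let $c(x^n)$ be the largest number of distinct nonempty strings, called
{\it phrases}, into which $x^n$ can be cut. All our counting is done by the
following lemma.

\begin{lemma}\label{sort}
Let $a_1,\ldots,a_c$ be positive numbers such that, for every $t>0$, at most
$A/t$ of them are at least $t$. Then
\[
a_1a_2\cdots a_c\le A^c/c!\,.
\]
The hypothesis holds, in particular, if $\sum_ia_i\le A$.
\end{lemma}

\noindent{\it Proof.} Sort the numbers in decreasing order. Taking $t=a_j$
gives $a_j\le A/j$. Multiply over $j$. \hfill$\Box$

\medskip
As a first application, cut $x^n$ into $c$ distinct phrases $w_i$ and take
$a_i=\alpha^{-|w_i|}$. Fewer than $2\alpha^k$ nonempty strings have length at
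most $k$, so the lemma applies with $A=2$. It gives $c!\le2^c\alpha^n$, and
hence $c\log(c/2e)\le n\log\alpha$. Thus either $c\le n/\log^2n$ or
$c\le n\log\alpha/(\log n-O(\log\log n))$. This is the familiar estimate of
\cite{LZ},
\begin{equation}\label{tau}
\tau_n:=\max_{x^n\in\calX^n}\frac{c(x^n)}{n}\le(1+o(1))\frac{\log\alpha}{\log n}.
\end{equation}

\subsection{Main Result}

\begin{theorem}\label{converse}
For every $x^n$ and all positive integers $s$ and $\ell$,
\begin{align}
\gamma_s(x^n)&\ge\zeta\left[\rho_{\alpha^\ell}(x^n)-\frac{\log(2s)}{\ell}\right]
-\frac{\log(1+\zeta)}{n},\label{c1}\\
\gamma_s(x^n)&\ge\zeta\left[\frac{c(x^n)\log c(x^n)}{n}-\delta_n(s)\right]
-\frac{\log(1+\zeta)}{n},\label{c2}
\end{align}
where $\delta_n(s)=\tau_n\log(e^2s/\tau_n)$, which is $O(\log\log n/\log n)$
for fixed $s$. Consequently, $\gamma(\bx)\ge\zeta\rho(\bx)$.
\end{theorem}

\noindent{\it Discussion.} The first bound of \cite[Theorem 2]{M} has
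$(\alpha^{\ell+1}-1)/(\alpha-1)$, $\log(2s^3e)$ and $\log(e^22^\zeta)$ in
place of the smaller quantities $\alpha^\ell$, $\log(2s)$ and
$\log(1+\zeta)$. It therefore follows from (\ref{c1}), and its assumptions
that $\ell$ divides $n$ and that $P(x^n)<1/2$ are not needed. Inequality
(\ref{c2}) is the second bound of that theorem, normalized by $n$. The error
term obtained there is at best of order $1/\sqrt{\log n}$.

\medskip
\noindent{\it Proof of Theorem \ref{converse}.} Fix an FSGM with at most $s$
states. We may assume that $P(x^n)>0$, since otherwise the guessing never
ends. Let $P(w|z)$ be the probability that the output begins with $w$ when
the machine is started in state $z$, and put
\[
\mu(w)=\max_{z\in\calZ}P(w|z).
\]
A maximum is at most a sum, so
\begin{equation}\label{sum}
\sum_{w\in\calX^k}\mu(w)\le s\qquad\mbox{for every }k\ge1.
\end{equation}
Whatever has happened so far, the machine is in some state and its future
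bits are fresh. It therefore emits $w$ next with conditional probability at
most $\mu(w)$. Hence
\begin{equation}\label{prod}
P(x^n)\le\mu(w_1)\cdots\mu(w_m)\qquad
\mbox{whenever $w_1\cdots w_m$ is a prefix of $x^n$.}
\end{equation}
We apply (\ref{prod}) to two ways of cutting $x^n$.

{\it Blocks of equal length.} Give each $w\in\calX^\ell$ with $\mu(w)>0$ the
length $\lfloor\log(s/\mu(w))\rfloor+1$. By (\ref{sum}), the Kraft sum of
these lengths is strictly less than 1. So there is a prefix code on all of
$\calX^\ell$ that has these lengths, the remaining blocks receiving long
codewords. Consider the encoder that stores the unfinished block as its state
and emits the codeword when the block is complete. It has
$\sum_{j<\ell}\alpha^j<\alpha^\ell$ states. It is IL, because the output
reveals the completed blocks and the final state reveals the rest. If
$w_1,\ldots,w_m$ are the complete $\ell$--blocks of $x^n$, then by
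(\ref{prod}),
\[
n\rho_{\alpha^\ell}(x^n)\le\sum_{i=1}^m\log\frac{2s}{\mu(w_i)}
\le-\log P(x^n)+\frac n\ell\log(2s).
\]
Lemma \ref{mom} now gives (\ref{c1}). Letting $n\to\infty$ and then
$\ell\to\infty$ shows that $\gamma_s(\bx)\ge\zeta\rho(\bx)$ for every $s$.

{\it Distinct phrases.} Cut $x^n$ into $c=c(x^n)$ distinct phrases $w_i$, and
put $a_i=\mu(w_i)e^{-c|w_i|/n}$. By (\ref{sum}),
\[
\sum_ia_i\le s\sum_{k\ge1}e^{-ck/n}=\frac{s}{e^{c/n}-1}\le\frac{sn}{c}.
\]
The lengths of the phrases add up to $n$, so (\ref{prod}) and Lemma
\ref{sort} give
\[
P(x^n)\le e^c\prod_ia_i\le\frac{(esn/c)^c}{c!}\le\left(\frac{e^2sn}{c^2}\right)^c .
\]
Thus $-\log P(x^n)\ge c\log c-c\log(e^2sn/c)$. Since $t\log(e^2s/t)$
increases on $(0,1]$ and $c/n\le\tau_n\le1$, the subtracted term is at most
$n\delta_n(s)$. Lemma \ref{mom} gives (\ref{c2}). \hfill$\Box$

\section{Direct Theorem}\label{dir}

\subsection{Preliminaries}

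The LZ78 algorithm \cite{ZL} cuts $x^n$ from left to right, each time taking
the shortest nonempty string that is not yet a phrase. The last phrase may be
a repetition. The $j$--th phrase is an earlier phrase, or the empty string,
followed by one letter, so it is described by $\lceil\log(j\alpha)\rceil$
bits. The decoder stops when it has produced $n$ letters, so this is a prefix
code on $\calX^n$. If there are $r$ phrases, the code length is
\[
LZ(x^n)=\sum_{j=1}^r\lceil\log(j\alpha)\rceil\le\log r!+r\log(2\alpha).
\]
Every nonempty proper prefix of a phrase is an earlier phrase. Merging the
last two phrases therefore leaves $r-1$ distinct ones, so
$r\le c(x^n)+1\le n+1$. It follows that
\begin{equation}\label{lz}
LZ(x^n)\le\log[c(x^n)!]+n\epsilon(n),\qquad
\epsilon(n):=\tau_n\log(2\alpha)+\frac{\log[2\alpha(n+1)]}{n},
\end{equation}
and $\epsilon(n)=O(1/\log n)$ by (\ref{tau}). The same factorial bounds every
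encoder from below.

\begin{lemma}\label{enc}
Suppose that an IL encoder with at most $K$ states, started in any state,
emits $L$ bits while reading $c$ distinct phrases in succession. Then
$\log c!\le L+c\log(2K^2)$.
\end{lemma}

\noindent{\it Proof.} Let $L_i$ bits be emitted during the $i$--th phrase,
and put $a_i=2^{-L_i}$. A phrase is determined by its output together with
the states before and after it. Fewer than $2/t$ binary strings have length
at most $\log(1/t)$, so at most $2K^2/t$ of the $a_i$ are at least $t$. Lemma
\ref{sort} gives $2^{-L}\le(2K^2)^c/c!$. \hfill$\Box$

\subsection{Main Result}

Call a distribution $F$ on $\calX^\ell$ an {\it LZ distribution} if
$F(w)\ge2^{-LZ(w)}$ for all $w\in\calX^\ell$. By Kraft's inequality, the
distribution proportional to $2^{-LZ(w)}$ is one.

\begin{theorem}\label{direct}
\begin{itemize}
\item[(a)] If the guesses are drawn from an LZ distribution on $\calX^n$, then
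\[
\log\bE\{[G(x^n)]^\zeta\}\le\zeta\,[c(x^n)\log c(x^n)+n\epsilon(n)]+C_\zeta .
\]
\item[(b)] Let $\ell$ divide $n$. If each guess consists of independent
blocks drawn from an LZ distribution on $\calX^\ell$, then for every $K$,
\[
\log\bE\{[G(x^n)]^\zeta\}\le
\zeta n\,[\rho_K(x^n)+\tau_\ell\log(2K^2)+\epsilon(\ell)]+C_\zeta .
\]
\item[(c)] The LZ78 decoder, fed with random bits and restarted every $\ell$
letters, is realized by an FSGM $Q_\ell$ with fewer than $\alpha^\ell$
states. This machine depends on neither $\bx$ nor $\zeta$, and for every
$\bx$,
\[
\lim_{\ell\to\infty}\limsup_{n\to\infty}
\frac{\log\bE\{[G_{Q_\ell}(x^n)]^\zeta\}}{n}=\gamma(\bx)=\zeta\rho(\bx).
\]
\end{itemize}
\end{theorem}

\noindent{\it Discussion.} Parts (a) and (b) contain the two parts of
\cite[Theorem 3]{M}, where $F$ is proportional to $2^{-LZ}$. Part (b) keeps
two things that the formula printed there omits: the factor $\log\alpha$ that
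comes from (\ref{tau}), and an additive constant, which is unavoidable for
large $\zeta$ because $G$ is unbounded. We allow every LZ distribution
because an FSGM can produce only dyadic probabilities, and the normalized
distribution need not be dyadic. By (a) and (\ref{c2}), the unrestarted
scheme also attains $\gamma_s(x^n)+o(1)$ for each fixed $s$, uniformly in
$x^n$.

\medskip
\noindent{\it Proof of Theorem \ref{direct}.} Part (a) follows from Lemma
\ref{mom}, (\ref{lz}) and $c!\le c^c$.

For part (b), run an encoder that attains $\rho_K(x^n)$, and let it emit
$L_i$ bits during the $i$--th complete $\ell$--block $w_i$ of $x^n$. By
(\ref{lz}), and by Lemma \ref{enc} applied to $w_i$,
\[
-\log F(w_i)\le LZ(w_i)\le\log[c(w_i)!]+\ell\epsilon(\ell)
\le L_i+\ell\,[\tau_\ell\log(2K^2)+\epsilon(\ell)].
\]
Summing over the blocks gives, whether or not $\ell$ divides $n$,
\begin{equation}\label{blocks}
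-\log\prod_iF(w_i)\le n\,[\rho_K(x^n)+\tau_\ell\log(2K^2)+\epsilon(\ell)].
\end{equation}
When $\ell$ divides $n$, the product is $P(x^n)$, and Lemma \ref{mom} gives (b).

For part (c), let the states of $Q_\ell$ be the strings of length less than
$\ell$, the empty string being the initial state. In the empty state, the
machine reads $D=\max_{w\in\calX^\ell}LZ(w)$ bits. It selects the block whose
codeword is a prefix of these bits, or a fixed block if there is none. It
emits the first letter of the block and keeps the rest as its state. In a
nonempty state, it reads no bits, and it emits and deletes the first stored
letter.

The blocks produced are independent and have an LZ distribution. An
incomplete last block of $x^n$ is matched with probability at least $2^{-D}$,
so $P(x^n)\ge2^{-D}\prod_iF(w_i)$ for every $n$. Theorem \ref{converse},
Lemma \ref{mom} and (\ref{blocks}) now yield
\[
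\zeta\rho(\bx)\le\gamma(\bx)\le
\limsup_{n\to\infty}\frac{\log\bE\{[G_{Q_\ell}(x^n)]^\zeta\}}{n}
\le\zeta\,[\rho_K(\bx)+\tau_\ell\log(2K^2)+\epsilon(\ell)].
\]
Let $\ell\to\infty$ and then $K\to\infty$. \hfill$\Box$

\section{Side Information}\label{si}

The proof of the main theorem is complete. We now show that the same steps
give the extension outlined in \cite[Section 5]{M}.

Let $\by$ be an individual sequence over an alphabet $\calY$ of size $\beta$.
A machine of block length $k$ sees the next $k$ letters of $y^n$ at each
step, its functions $\Delta$, $f$ and $g$ may depend on them, and it emits
$k$ letters. If $k$ does not divide $n$, then $y^n$ is padded and the guess
is truncated. Define $\gamma_{s,\ell}(x^n|y^n)$ as before, over machines with
at most $s$ states and block length at most $\ell$. Let
$\gamma(\bx|\by)=\lim_s\lim_\ell\limsup_n\gamma_{s,\ell}(x^n|y^n)$. Encoders
now read the pairs $(x_i,y_i)$, and the IL condition is imposed only on
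inputs with the same $y$--part. This defines $\rho_K(x^n|y^n)$ and
$\rho(\bx|\by)$.

Apply the LZ78 parsing to the sequence of pairs, and drop the last phrase if
it is a repetition. Group the phrases by their $y$--parts, let $c_j$ be the
size of the $j$--th group, and put $u(x^n,y^n)=\sum_jc_j\log c_j$. The proof
of Lemma \ref{enc} applies within each group and gives
$\sum_j\log c_j!\le L+\sum_jc_j\log(2K^2)$. Also, $\sum_jc_j=O(n/\log n)$ by
(\ref{tau}) for the alphabet $\calX\times\calY$. So an IL encoder with at
most $K$ states that emits $L$ bits on $(x^n,y^n)$, from any initial state,
satisfies
\begin{equation}\label{u}
u(x^n,y^n)\le L+O(n/\log n)\cdot\log(2eK^2).
\end{equation}

\subsection{Converse Bounds}

Fix a machine with at most $s$ states and block length $k\le\ell$. Given
$m\ge\ell$, let $b$ be the largest multiple of $k$ not exceeding $m$, so that
$b>m/2$. For $w\in\calX^b$ and $v\in\calY^b$, put
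$\mu(w|v)=\max_zP(w|v,z)$. Then (\ref{sum}) holds for each $v$, and
(\ref{prod}) holds for the complete $b$--blocks. The block encoder of Section
\ref{conv}, now storing pairs and using one prefix code for each $v$, gives
\[
\gamma_{s,\ell}(x^n|y^n)\ge
\zeta\left[\rho_{(\alpha\beta)^m}(x^n|y^n)-\frac{2\log(2s)}{m}\right]
-\frac{\log(1+\zeta)}{n}.
\]
The case $m=\ell$ implies the first conditional bound of \cite{M}, since
$4s^2\le2s^3e$. Taking $m=\lceil\sqrt{\log n}\,\rceil$ and using (\ref{u})
gives the second one: for fixed $s$ and $\ell$,
\[
\gamma_{s,\ell}(x^n|y^n)\ge\zeta\,\frac{u(x^n,y^n)}{n}-O\big(1/\sqrt{\log n}\big).
\]
Letting $n\to\infty$ and then $m\to\infty$ in the first bound gives
$\gamma(\bx|\by)\ge\zeta\rho(\bx|\by)$.

\subsection{Achievability}

Here we quote one result, the length bound for Ziv's conditional LZ code
\cite[p.\ 460]{Ziv}. For each $y^n$, this is a prefix code on $\calX^n$, and
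its lengths satisfy, uniformly in $(x^n,y^n)$,
\[
LZ(x^n|y^n)\le u(x^n,y^n)+O(n\log\log n/\log n).
\]
By Kraft's inequality and Lemma \ref{mom}, guessing with probabilities
proportional to $2^{-LZ(\cdot|y^n)}$ attains the second converse bound up to
$o(1)$.

For a finite--state scheme, feed the decoder of this code for $\ell$--blocks
with random bits, as in Theorem \ref{direct}(c). This is a one--state machine
of block length $\ell$. Applying (\ref{u}) to each complete block and
summing, as in (\ref{blocks}), gives for every $K$
\[
\limsup_{n\to\infty}\gamma_{1,\ell}(x^n|y^n)\le
\zeta\left[\limsup_{n\to\infty}\rho_K(x^n|y^n)
+O\left(\frac{\log K+\log\log\ell}{\log\ell}\right)\right].
\]
Letting $\ell\to\infty$ and then $K\to\infty$, we conclude that
$\gamma(\bx|\by)=\zeta\rho(\bx|\by)$.

\begin{thebibliography}{99}

\bibitem{Arikan} E.~Arikan, ``An inequality on guessing and its application
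to sequential decoding,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~42, no.~1,
pp.~99--105, 1996.

\bibitem{KS} A.~Kozachinskiy and A.~Shen, ``Automatic Kolmogorov complexity,
normality, and finite state dimension revisited,'' arXiv:1701.09060.

\bibitem{LZ} A.~Lempel and J.~Ziv, ``On the complexity of finite sequences,''
{\it IEEE Trans.\ Inform.\ Theory}, vol.~22, no.~1, pp.~75--81, 1976.

\bibitem{Massey} J.~L.~Massey, ``Guessing and entropy,'' {\it Proc.\ IEEE
Int.\ Symp.\ Inform.\ Theory}, p.~204, 1994.

\bibitem{M} N.~Merhav, ``Guessing individual sequences: generating randomized
guesses using finite--state machines,'' arXiv:1906.10857, 2019.

\bibitem{M26} N.~Merhav, ``Generalized forms of the Kraft inequality for
finite--state encoders,'' arXiv:2601.16594, 2026.

\bibitem{MC} N.~Merhav and A.~Cohen, ``Universal randomized guessing with
application to asynchronous decentralized brute--force attacks,'' {\it IEEE
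Trans.\ Inform.\ Theory}, vol.~66, no.~1, pp.~114--129, 2020.

\bibitem{PWZ} E.~Plotnik, M.~J.~Weinberger, and J.~Ziv, ``Upper bounds on the
probability of sequences emitted by finite--state sources and on the
redundancy of the Lempel--Ziv algorithm,'' {\it IEEE Trans.\ Inform.\
Theory}, vol.~38, no.~1, pp.~66--72, 1992.

\bibitem{SHBCM} S.~Salamatian, W.~Huleihel, A.~Beirami, A.~Cohen, and
M.~M\'edard, ``Why botnets work: distributed brute--force attacks need no
synchronization,'' {\it IEEE Trans.\ Inform.\ Forensics and Security},
vol.~14, no.~9, pp.~2288--2299, 2019.

\bibitem{Shen} A.~Shen, ``Conditional normality and finite--state dimensions
revisited,'' arXiv:2403.01534, 2024.

\bibitem{SX} M.~Sudan and D.~Xiang, ``A self--contained analysis of the
Lempel--Ziv compression algorithm,'' arXiv:1910.00941, 2019.

\bibitem{Wyner} A.~D.~Wyner, ``An upper bound on the entropy series,''
{\it Information and Control}, vol.~20, pp.~176--181, 1972.

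\bibitem{Ziv} J.~Ziv, ``Universal decoding for finite--state channels,''
{\it IEEE Trans.\ Inform.\ Theory}, vol.~31, no.~4, pp.~453--460, 1985.

\bibitem{ZL} J.~Ziv and A.~Lempel, ``Compression of individual sequences via
variable--rate coding,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~24, no.~5,
pp.~530--536, 1978.

\end{thebibliography}
\end{document}
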